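\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{sassu}{Standing Assumptions}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tow}{tow}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title[Divergence thresholds of random RACGs]{On the thresholds for thickness and divergence of random right-angled Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $k\geq1$, thickness of order at most $k$ in the random right-angled Coxeter group has a sharp threshold $\lambda_k/\sqrt n$, and that the constants $\lambda_k$ are positive and strictly decreasing. This proves a conjecture of Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry. We also answer their question on the decay of these constants: $\lambda_k^2$ has order $2^{\log^*k-k}$. The proofs rest on a tree decomposition of sparse defining graphs.
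\end{abstract}

\subjclass[2020]{20F65, 20F55, 05C80}
\maketitle

\section{Introduction}

A finite simplicial graph $\Gamma$ determines a \emph{right-angled Coxeter group} $G_\Gamma$. It has one generating involution for each vertex, and two generators commute when their vertices are adjacent. Taking $\Gamma$ to be the Erd\H{o}s--R\'enyi graph $\cG(n,p)$, with $n$ vertices and edge probability $p=p(n)$, gives the \emph{random right-angled Coxeter group}. Its geometry has been investigated by Charney--Farber \cite{CF}, Behrstock--Hagen--Sisto \cite{BHS}, and in \cite{BFHS,BFS,BCF}. A property holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

We are concerned with two quasi-isometry invariants, divergence and the order of strong thickness \cite{BD}. Dani--Thomas \cite{DT} found right-angled Coxeter groups with polynomial divergence of every degree. Levcovitz \cite{Lev} proved that $G_\Gamma$ has divergence $r^{k+1}$ exactly when it is strongly thick of order $k$. From now on we omit the word ``strongly''.

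\subsection{Thresholds for thickness and divergence}

Behrstock, Hagen and Sisto \cite[Question 1]{BHS} asked for the thresholds at which the different orders of thickness occur; see also the introduction of \cite{Lev}. Behrstock, Falgas-Ravry and Susse \cite{BFS} settled the case of order $1$, where the threshold is $\lambda_1/\sqrt n$ with $\lambda_1^2=\sqrt6-2$. Behrstock, \c{C}i\c{c}eksiz and Falgas-Ravry \cite[Theorem 1.2]{BCF} then showed that the order is $2$ on some interval just below this threshold. They conjectured that every order has its own sharp threshold \cite[Conjecture 1.7]{BCF}, leaving this open even for order $2$. Our first theorem proves their conjecture.

\begin{thm}\label{main}
There are real numbers
\[\sqrt{\sqrt6-2}=\lambda_1>\lambda_2>\lambda_3>\cdots>0\]
such that the following hold for all fixed $k\geq1$ and $\epsilon>0$ and for $\Gamma\sim\cG(n,p)$.
\begin{enumerate}
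\item If $p\leq(\lambda_k-\epsilon)/\sqrt n$, then a.a.s.\ $G_\Gamma$ is not thick of order at most $k$.
\item If $p\geq(\lambda_k+\epsilon)/\sqrt n$ and $(1-p)n^2\to\infty$, then a.a.s.\ $G_\Gamma$ is thick of order at most $k$.
\end{enumerate}
\end{thm}

The number $\lambda_k^2$ is the radius of convergence of an explicit power series (Definition~\ref{deflink}). The theorem shows that every degree of divergence from $3$ onward is typical on an interval of its own.

\begin{cor}
If $k\geq2$ and $p\sqrt n\to\lambda\in(\lambda_k,\lambda_{k-1})$, then a.a.s.\ $G_\Gamma$ is thick of order exactly $k$ and has divergence $r^{k+1}$.
\end{cor}

\subsection{Decay of the thresholds}

After stating their conjecture, the authors of \cite{BCF} ask whether $\lambda_k$ tends to $0$, and how fast. We determine $\lambda_k$ up to a constant factor. Put $\tow(0)=1$ and $\tow(i+1)=2^{\tow(i)}$, and let $\log^*x$ be the least $i$ with $\tow(i)\geq x$.

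\begin{thm}\label{rate}
There are constants $c,C>0$ such that for all $k\geq1$,
\[c\,2^{\log^*k-k}\leq\lambda_k^2\leq C\,2^{\log^*k-k}.\]
\end{thm}

In particular $\lambda_k\to0$, which together with Theorem~\ref{main} proves \cite[Conjecture 1.6(ii)]{BCF}. Inverting the estimate gives the degree of divergence.

\begin{cor}
Fix $0<\lambda\leq1/2$ and let $p=\lambda/\sqrt n$. Then a.a.s.\ the divergence of $G_\Gamma$ is polynomial of degree $2\log_2(1/\lambda)+\log^*(1/\lambda)+O(1)$, where the implied constant is absolute.
\end{cor}

We do not obtain a closed formula for $\lambda_k$ when $k\geq2$.

\begin{prob}
Compute $\lambda_2$. Is every $\lambda_k$ algebraic?
\end{prob}

\subsection{Tree structure of sparse defining graphs}

Our tree decomposition resembles that of Haulmark, Nguyen and Tran \cite[Section 4]{HNT}, which extends work of Nguyen--Tran \cite{NT}. They cut a planar nerve along induced $4$-cycles into a tree of \emph{prime} pieces, and they read the peripheral structure and the divergence of the group from this tree. Random graphs are far from planar. However, when $p$ has order $1/\sqrt n$, almost all of their small thick subgraphs have $m$ vertices and exactly $2m-4$ edges. We show that this edge count can replace planarity. Such graphs are built from prime pieces glued along non-edges and paths of length $2$ (Proposition~\ref{prime}), and their thick pieces of each order are arranged in trees (Proposition~\ref{tree}).

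We use several known ideas. The bound of $2m-4$ edges for thick graphs is \cite[Theorem 1.4]{BCF}, and Lemma~\ref{def} is a relative form of it. The function $2|U|-e(U)$ is used as in the work of Shelah--Spencer \cite{SS} and Hrushovski \cite{Hru}. Adding vertices in rounds to merge large components follows \cite{BFS}; see \cite{BR,RW} for related sprinkling arguments. Lemma~\ref{pole} adapts an argument of Hammersley \cite{Ham}.

\subsection{Outline of the paper}

Section~\ref{prelim} recalls the combinatorial description of thickness. Section~\ref{structure} develops the tree structure. In Section~\ref{exist} we define $\lambda_k$ and prove statements (1) and (2) of Theorem~\ref{main}. In Section~\ref{sequence} we show that the $\lambda_k$ are positive and distinct, and we prove Theorem~\ref{rate}.

\section{Preliminaries}\label{prelim}

Here we translate thickness into graph theory and fix our conventions for counting. A set $U$ of vertices is identified with the subgraph it induces; it has $|U|$ vertices and $e(U)$ edges. A \emph{non-edge} is a pair of distinct non-adjacent vertices. A \emph{cherry} is an induced path on three vertices. A \emph{square} is an induced $4$-cycle, and its two non-edges are its \emph{diagonals}. A \emph{slot} is a non-edge or a cherry. It contains exactly one non-edge, called its \emph{base}.

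\subsection{Pieces and thickness}

\begin{defn}
For a non-edge $f$ of $\Gamma$, let $V_0(f)$ consist of $f$ and the common neighbors of its two vertices. We define equivalence relations $\sim_k$ on non-edges, starting from equality for $k=0$. Given $\sim_k$, the \emph{$k$-piece} of $f$ is
\[V_k(f)=\bigcup_{g\sim_kf}V_0(g),\]
and $\sim_{k+1}$ is generated by the pairs $f,g$ with $g\subset V_k(f)$. The classes of $\sim_k$ are the \emph{$k$-classes}. A graph is \emph{$k$-full} if it equals one of its $k$-pieces.
\end{defn}

We write $V_k^Z(f)$ for the piece computed in an induced subgraph $Z$. Three facts follow by induction on $k$ and will be used without comment. First, $f\sim_kg$ implies $f\sim_{k+1}g$. Second, if $f\sim_kg$ in $Z$, then $f\sim_kg$ in $\Gamma$. Third, if $V_k(f)\subset Z$, then $f$ has the same $k$-class and $k$-piece in $Z$ as in $\Gamma$. In particular, every $k$-piece is $k$-full.

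For $k\geq1$, the $k$-classes and $k$-pieces are the level $k$ components and their supports in \cite[Section 2.4]{BCF}. Apart from pieces with two vertices, which play no role, the $k$-pieces are the hyperedges of the $k$th hypergraph in \cite{Lev}. Levcovitz's theorem therefore takes the following form.

\begin{thm}[Theorem A in \cite{Lev}]\label{lev}
For $k\geq1$, the group $G_\Gamma$ is thick of order at most $k$ if and only if $\Gamma$ is $k$-full and contains a square. It is thick of order exactly $k$ if and only if its divergence is $r^{k+1}$.
\end{thm}

\begin{thm}[\cite{BFS}; see also Theorem 1.8 in \cite{BCF}]\label{bfs}
Statements (1) and (2) of Theorem~\ref{main} hold for $k=1$ with the constant $\sqrt{\sqrt6-2}$.
\end{thm}

\subsection{Webs}

The following class is a variant of the class of thick graphs in \cite{BHS}.

\begin{defn}
\emph{Webs} form the smallest class of graphs that contains the slots, and that contains every graph whose vertices are covered by two induced webs with a common non-edge.
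\end{defn}

\begin{lem}\label{webs}
Every piece is a web. Moreover, the following hold for every web $D$.
\begin{enumerate}
\item $V^D_k(f)=D$ for every non-edge $f$ of $D$ and all large $k$.
\item If $D$ has no triangle and no square, then $D$ is a slot.
\item If a clique separates $D$, then $D$ has only one non-edge.
\end{enumerate}
\end{lem}

\begin{proof}
The set $V_0(f)$ is a union of slots with base $f$. A $(k+1)$-piece is a union of $k$-pieces, which can be ordered so that each shares a non-edge with an earlier one. Hence pieces are webs.

(1) This is clear for slots. If $D=D_1\cup D_2$ for smaller webs with a common non-edge $h$, then $V_k^D(h)=D$ for large $k$ by induction. Then $f\sim_{k+1}h$ for every $f$.

(2) As there is no square, $f$ is the only non-edge in $V_0(f)$. So all classes are singletons, and $D=V_0(f)$ by (1). Two common neighbors of $f$ would give a triangle or a square.

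(3) Let $C$ be the clique, and write $D\setminus C=X\sqcup Y$ with $X,Y$ non-empty and no edges between them. We claim that every web in $D$ is of one of three kinds: it lies in $X\cup C$; it lies in $Y\cup C$; or it has a single non-edge $g$, which meets both $X$ and $Y$, and it lies in $g\cup C$. This is true for slots. Two webs with a common non-edge are of the same kind, and their union is again of that kind. This proves the claim, and $D$ itself must be of the third kind.
\end{proof}

\subsection{Generating functions}

Sums over graphs, possibly with marked vertices, run over isomorphism classes, and $\Aut$ denotes the group of automorphisms fixing all marked vertices. A series $\sum z^s/|\Aut|$, where $s$ is the number of vertices outside a marked root, is the exponential generating function for the structures in which these $s$ vertices are labelled. Attaching structures along their roots thus corresponds to multiplying series. We evaluate series at $z\geq0$ and allow the value $\infty$.

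\section{Tree structure of tight webs}\label{structure}

This section is deterministic. We describe the webs with the least possible number of edges, first in terms of prime gluings and then in terms of trees of pieces.

\subsection{Tight webs}

Put $\delta(U)=2|U|-e(U)$. Writing $e(\cdot,\cdot)$ for the number of edges between two sets, we have
\begin{equation}\label{submod}
\delta(A\cup B)=\delta(A)+\delta(B)-\delta(A\cap B)-e(A\setminus B,B\setminus A).
\end{equation}
Call a set \emph{large} if it is a non-edge or has at least three vertices.

\begin{lem}\label{def}
If $D$ is a web and $U\subset D$ is large, then $\delta(D)\leq\delta(U)$. Consequently $\delta(D)\leq4$, and $\delta(J\cup D)\leq\delta(J)$ for every set $J$ in an ambient graph such that $J\cap D$ is large.
\end{lem}

\begin{proof}
The consequences follow by taking $U$ to be a non-edge, and from \eqref{submod}. We use induction on $|D|$. The case of a slot is clear, so let $D=D_1\cup D_2$ for smaller webs with a common non-edge. If $U\cap D_1$ is large, then $\delta(D)\leq\delta(U\cup D_1)\leq\delta(U)$. The same argument applies to $D_2$.

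Otherwise each $U\cap D_i$ contains at most one edge. Let $c$ be the number of edges of $U$ between $D_1\setminus D_2$ and $D_2\setminus D_1$. Then
\begin{equation}\label{cross}
\delta(D)\leq\delta(D_1)-c\leq4-c\leq\delta(U).
\end{equation}
The first inequality uses \eqref{submod} and $\delta(D_2)\leq\delta(D_1\cap D_2)$. The last holds because $U$ is a non-edge, or has at least three vertices and at most $c+2$ edges. We note for later use that it is an equality only if $U$ is a slot or a triangle.
\end{proof}

\begin{defn}
A web $H$ is \emph{tight} if $\delta(H)=4$. A subset $U$ of a tight web is \emph{tight} if $\delta(U)=4$.
\end{defn}

Let $H$ be a tight web. Every large subset of $H$ has $\delta\geq4$. So $H$ has no triangle, and every web in $H$ is tight. If two tight sets $A,B\subset H$ share a non-edge, then by \eqref{submod} both $A\cup B$ and $A\cap B$ are tight, and there are no edges between $A\setminus B$ and $B\setminus A$. Hence every subset of $H$ that contains a non-edge lies in a smallest tight set, its \emph{hull}.

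\subsection{Decomposition into prime gluings}

\begin{defn}
A graph $K'=K\cup Q$ is obtained from $K$ by \emph{gluing $Q$ along $\sigma$} if $Q$ is a tight web, $K\cap Q=\sigma$ is a slot, and there are no edges between $K\setminus\sigma$ and $Q\setminus\sigma$. A non-edge with one vertex in each of these two sets is \emph{mixed}. The gluing is \emph{prime} if $Q\neq\sigma$ and no tight set lies strictly between $\sigma$ and $Q$.
\end{defn}

The graph $K$ is arbitrary, and $\delta(K')=\delta(K)$.

\begin{lem}\label{glue}
Let $K'$ be obtained from $K$ by gluing $Q$ along a slot $\sigma$ with base $h$. For every $k\geq0$ the following hold.
\begin{enumerate}
\item The $k$-class of $h$ in $K'$ consists of its $k$-classes in $K$ and in $Q$ and, if $k\geq1$, the mixed non-edges in $V_{k-1}^{K'}(h)$. Its piece is $V_k^K(h)\cup V_k^Q(h)$.
\item Every other $k$-class of $K$ or of $Q$ is a $k$-class of $K'$, with the same piece.
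\item Every other mixed non-edge $g$ forms a $k$-class by itself. Its piece is a slot or a square contained in $g\cup\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
A non-edge of $K$ or $Q$ other than $h$ is not contained in $\sigma$, so it gains no common neighbors in $K'$. The common neighbors of a mixed non-edge $g$ lie in $\sigma$, and they are pairwise non-adjacent because $Q$ has no triangle. So either $V_0(g)$ is a slot, or $V_0(g)$ is the square $g\cup h$ and $g\subset V_0(h)$. This proves the case $k=0$.

Assume the lemma for $k$, and consider which non-edges lie in each $k$-piece of $K'$. A piece as in (2) contains the same non-edges as before. The piece in (1) meets $K$ in $V_k^K(h)$ and $Q$ in $V_k^Q(h)$, since both contain $\sigma$, and its remaining non-edges are mixed. A piece as in (3) contains a second non-edge only when that non-edge is $h$ and $g\subset V_0(h)$. Hence the $(k+1)$-classes are as stated. So are their pieces, because a mixed non-edge $g\subset V_k^{K'}(h)$ has $V_0(g)\subset g\cup\sigma\subset V_k^{K'}(h)$.
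\end{proof}

The next proposition plays the role of the decomposition into prime complexes in \cite{HNT}.

\begin{prop}\label{prime}
Let $A$ be a web, and let $U\subset A$ contain a non-edge and satisfy $\delta(U)=\delta(A)$. Then $U$ is a web, and $A$ is obtained from $U$ by a sequence of prime gluings.
\end{prop}

\begin{proof}
Suppose that $U\subset J\subsetneq A$ and $\delta(J)=\delta(A)$. Choose a minimal web $D\subset A$ such that $D\not\subset J$ and $D\cap J$ is large. Lemma~\ref{def} gives $\delta(A)\leq\delta(J\cup D)\leq\delta(J)$, so equality holds. By \eqref{submod}, $\delta(D)=\delta(D\cap J)$ and there are no edges between $D\setminus J$ and $J\setminus D$.

If $D$ is a slot, then $D\cap J$ is its base. Otherwise $D=D_1\cup D_2$ for smaller webs with a common non-edge. If $D_1\cap J$ were large, minimality would give $D_1\subset J$ and then $D_2\subset J$. So neither $D_i\cap J$ is large, and \eqref{cross} applies to $D\cap J$ with equality throughout. Thus $D\cap J$ is a slot or a triangle. In the first case $D$ is tight and $J\cup D$ is obtained from $J$ by a gluing.

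Repeating this gives sets $U=J_0\subset\dots\subset J_m=A$. We show by downward induction that each $J_i$ is a web and each enlargement is a gluing. Suppose $J_{i+1}=J_i\cup D$ is a web. If $D\cap J_i$ were a triangle, it would separate $J_{i+1}$, and $J_i$ and $D$ would contain different non-edges. This contradicts Lemma~\ref{webs}(3). So we have a gluing, along a slot with base $h$. By Lemmas~\ref{webs}(1) and \ref{glue}(1), $J_i=V_k^{J_i}(h)$ for large $k$, so $J_i$ is a web.

Finally, suppose that a gluing of $Q$ along $\sigma$ is not prime, and let $Q'$ be a tight set strictly between them. Apply what we have proved to $Q'\subset Q$. This replaces the gluing by several gluings, each adding fewer vertices. After finitely many replacements all gluings are prime.
\end{proof}

\begin{cor}\label{convex}
Let $H$ be a tight web and let $U\subset H$ be tight. Then $U$ is a tight web, and the following hold.
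\begin{enumerate}
\item Two non-edges of $U$ are $\sim_k$-equivalent in $U$ if and only if they are in $H$.
\item If $U\subset V_k^H(f)$ for some $f$, then $U$ is $k$-full.
\item If $k\geq1$, both diagonals of any square in $V_k^H(f)$ lie in the $k$-class of $f$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Lemma~\ref{glue} along a sequence of gluings from $U$ to $H$. This gives (1), and also $V_k^H(g)\cap U=V_k^U(g)$ for $g\subset U$. In the notation of that lemma, a piece of $K'$ containing four vertices of $K$ is the piece of a class that meets $K$. So if $U\subset V_k^H(f)$ and $|U|\geq4$, then $f\sim_kg$ for some non-edge $g\subset U$. This proves (2), since a tight set with at most three vertices is a slot. It also proves (3), since the two diagonals of a square are $\sim_1$-equivalent.
\end{proof}

\subsection{Trees of pieces}

Call two distinct $j$-classes \emph{adjacent} if a member of one lies in the piece of the other. Each $(j+1)$-class is the union of a connected component of this adjacency relation.

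\begin{prop}\label{tree}
Let $\cC_0,\dots,\cC_l$ be distinct $j$-classes of a tight web, with pieces $A_0,\dots,A_l$, and put $B_i=A_0\cup\dots\cup A_i$. Suppose that for each $i\geq1$ an index $i'<i$ is given with $\cC_i$ adjacent to $\cC_{i'}$. Then $S_i=A_i\cap B_{i-1}$ has the following properties.
\begin{enumerate}
\item $S_i\subset A_{i'}$, and there are no edges between $A_i\setminus S_i$ and $B_{i-1}\setminus S_i$.
\item $S_i$ is a slot if $j\geq1$ and a square if $j=0$. Its non-edges lie in $\cC_i\cup\cC_{i'}$.
\end{enumerate}
Thus the $A_i$ are the bags of a tree decomposition of $B_l$, in which the tree edge $ii'$ carries the separator $S_i$.
\end{prop}

\begin{proof}
We use induction on $i$. The webs $A_i$ and $B_{i-1}$ share a non-edge, so $S_i$ is tight and the statement about edges holds. We first observe:
\begin{itemize}
\item[$(*)$] If $h\in\cC_i$ and $h\subset A_{i'}$, then all common neighbors of $h$ in $B_{i-1}$ lie in $A_{i'}$.
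\end{itemize}
Indeed, by the tree decomposition of $B_{i-1}$, the neighbors in $A_{i'}$ of a vertex of $B_{i-1}\setminus A_{i'}$ all lie in one earlier separator. No earlier separator contains a member of $\cC_i$.

Let $j=0$. Then $\cC_i=\{h\}$ and $\cC_{i'}=\{h'\}$ for the diagonals $h,h'$ of a square. The graph $A_{i'}$ is complete bipartite, so $(*)$ gives $S_i=h\cup h'$.

Let $j\geq1$. We add to the induction the statement that the diagonals of every square in $B_i$ lie in $\cC_0\cup\dots\cup\cC_i$. For $i=0$ this is Corollary~\ref{convex}(3). The same corollary shows that $S_i$ contains no square, so $S_i$ is a slot by Lemma~\ref{webs}(2). Its base $h$ must be the non-edge that makes $\cC_i$ and $\cC_{i'}$ adjacent. If $h\in\cC_{i'}$, then $S_i\subset V_0(h)\subset A_{i'}$. If $h\in\cC_i$, then $S_i\subset A_{i'}$ by $(*)$. Finally, a square of $B_i$ that lies in neither $A_i$ nor $B_{i-1}$ has $h$ as a diagonal, which proves the added statement.
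\end{proof}

\section{Existence of the thresholds}\label{exist}

We now define $\lambda_k$ by counting the minimal tight webs that connect two slots, and we show that it is the threshold for being $k$-full.

\subsection{Links}

\begin{defn}\label{deflink}
A \emph{$k$-link} is a triple $(H,\sigma,\tau)$, where $H$ is a tight web, $\sigma$ and $\tau$ are slots whose bases are ordered and $\sim_k$-equivalent in $H$, and $H$ is the hull of $\sigma\cup\tau$. Let $R_k$ be the radius of convergence of
\[L_k(z)=\sum_{k\text{-links}}\frac{z^{|H|-|\sigma|}}{|\Aut(H,\sigma,\tau)|},\]
and put $\lambda_k=\sqrt{R_k}$.
\end{defn}

The graph of a $k$-link is $k$-full, since the $k$-piece of the two bases is tight and contains $\sigma\cup\tau$. We have $\infty=R_0\geq R_1\geq R_2\geq\cdots$.

Let $L_k^\circ$ be the part of $L_k$ in which $\sigma$ and $\tau$ are non-edges. An \emph{arm} is a triple $(H,f,y)$, where $f$ is an ordered non-edge and $y$ is a vertex of a tight web $H$, and $H$ is the hull of $f\cup\{y\}$. Its \emph{level} is the least $j$ with $y\in V_j(f)$; then $H=V_j(f)$. Let $v_j(z)=\sum z^{|H|-2}/|\Aut|$, summed over the arms of level $j$, and let $u_k=v_0+\dots+v_k$.

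\begin{lem}\label{convert}
Let $k\geq1$ and $z>0$. If $L_k(z)=\infty$, then $L_k^\circ(z)=u_k(z)=\infty$.
\end{lem}

\begin{proof}
If $U$ is tight and $U\setminus\{w\}$ is large for some $w\in U$, then $w$ has at least two neighbors in $U$. We use this twice.

Let $(H,\sigma,\tau)$ be a $k$-link. If $\sigma$ is a cherry with middle vertex $c$, attach a new vertex $w$ to both vertices of its base and replace $\sigma$ by the non-edge $(c,w)$. Treat $\tau$ in the same way. A tight set containing the two resulting non-edges must contain $\sigma\cup\tau$, and it remains tight when the new vertices are deleted. So we obtain a $k$-link whose slots are non-edges.

Given such a link $(H,f,g)$, attach a new vertex $y$ to both vertices of $g$. The same reasoning shows that $(H\cup\{y\},f,y)$ is an arm, and its level is at most $k$.

Each construction adds at most two vertices, is boundedly many-to-one, and changes $|\Aut|$ by a bounded factor. The lemma follows.
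\end{proof}

\subsection{Below the threshold}

A random graph contains many small webs that are not tight, so we cannot simply restrict attention to tight ones. Instead we show that any surplus of edges in a $k$-piece is already visible in a bounded number of links.

\begin{defn}
A \emph{$k$-step} in a graph $\Gamma$ replaces a set $J$ of vertices by $J\cup H$, where $H$ is either a single vertex, or an induced subgraph that underlies a $k$-link and satisfies $|H\cap J|\leq4$. A set $K\supset J$ is a \emph{$k$-extension} of $J$ if $\delta(K)=\delta(J)$ and each vertex of $K\setminus J$ lies in $V_k^K(f)$ for some non-edge $f\subset J$.
\end{defn}

If $K$ is a $k$-extension of $J$ and $J\subset J'\subset K$, then $\delta(J')\geq\delta(K)$ by Lemma~\ref{def}. When equality holds, $K$ is also a $k$-extension of $J'$. The next lemma can therefore be applied to several vertices in succession.

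\begin{lem}\label{reach}
Let $K$ be a $k$-extension of $J$ and let $x\in K$. Then at most $5^k$ $k$-steps lead from $J$ to a set $J'\subset K$ with $x\in J'$ and $\delta(J')=\delta(J)$.
\end{lem}

\begin{proof}
For $k=0$ take $J'=J\cup\{x\}$. Let $k\geq1$. Add to $J$, one at a time, the pieces $V_k^K(f)$ with $f\subset J$. The value of $\delta$ never increases, so it is constant. By \eqref{submod} and Proposition~\ref{prime}, there is a sequence of prime gluings $J=K_0\subset\dots\subset K_m=K$.

Call a non-edge \emph{near} if it is $\sim_{k-1}$-equivalent to a non-edge of $J$. Call it \emph{far} if it is not near but is $\sim_k$-equivalent to a non-edge of $J$. By Lemma~\ref{glue} it does not matter in which $K_i$ this is tested. Let $E_i$ be the union of $J$ and the $(k-1)$-pieces in $K_i$ of the near non-edges of $K_i$.

\smallskip\noindent\emph{Claim.} For each far non-edge $g$ of $K_i$ there is a tight web $B(g)\subset K_i$ that contains $V_{k-1}^{K_i}(g)$, satisfies $|B(g)\cap E_i|\leq4$, and in which $g$ is $\sim_k$-equivalent to a non-edge of $B(g)\cap E_i$.
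\smallskip

There are no far non-edges in $K_0$. Let $K_{i+1}$ be obtained by gluing $P$ along $\sigma$, with base $h$; pieces are now computed in $K_{i+1}$. By Lemma~\ref{glue}, $E_{i+1}$ is $E_i\cup V_{k-1}^P(h)$ if $h$ is near, and is $E_i$ otherwise. In both cases $E_{i+1}\cap K_i=E_i$. So if $g\subset K_i$ and $g\not\sim_{k-1}h$, we keep $B(g)$. Every remaining far non-edge $g$ satisfies $g\sim_kh$, so we may assume that $h$ is far or near.

Suppose $h$ is far. Then $B(h)\supset\sigma$, and $B(h)\cup P$ is a tight web that contains $V_{k-1}(h)$ and meets $E_{i+1}$ in $B(h)\cap E_i$. By Lemma~\ref{glue} it contains $V_{k-1}(g)$, and $g\sim_kh$ holds in it. So it serves as $B(g)$.

Suppose $h$ is near. Then $g\not\sim_{k-1}h$, and $g$ is mixed or lies in $P$. The set $V^P_{k-1}(h)$ is tight and contains $\sigma$, so it is $\sigma$ or $P$. There are three cases.
\begin{itemize}
\item If $g$ is mixed, then $g\subset V_{k-1}(h)\subset E_{i+1}$. Take $B(g)=V_{k-1}(g)$, which is a slot or a square.
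\item If $g\subset P$ and $V_{k-1}^P(h)=\sigma$, then $P\cap E_{i+1}=\sigma$. Take $B(g)=P$.
\item If $g\subset P$ and $V_{k-1}^P(h)=P$, then $g\subset E_{i+1}$. Take $B(g)=V_{k-1}(g)\subset P$. When $k=1$, primality forces $|P|=|\sigma|+1\leq4$. When $k\geq2$, the web $B(g)$ has no square by Corollary~\ref{convex}(3), so it is a slot.
\end{itemize}
This proves the claim.

The set $E=E_m$ is a $(k-1)$-extension of $J$, because $\delta(K)\leq\delta(E)\leq\delta(J)$. If $x\in E$, we are done by induction on $k$. Otherwise $x\in V_0(g)$ for a far non-edge $g$. By induction, at most $4\cdot5^{k-1}$ steps lead from $J$ to a set $J''\subset E$ that contains $B(g)\cap E$ and has $\delta(J'')=\delta(J)$. Let $f\subset B(g)\cap E$ be the non-edge given by the claim, let $\tau$ be the slot $g\cup\{x\}$, and let $H$ be the hull of $f\cup\tau$ in $B(g)$. By Corollary~\ref{convex}(1), $(H,f,\tau)$ is a $k$-link. It meets $J''$ in at most four vertices, which include $f$. By Lemma~\ref{def}, $J'=J''\cup H$ is as required.
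\end{proof}

In any step, $\delta(H)\leq4$ and $\delta(H\cap J)\geq0$. Summing over the steps gives the following fact.
\begin{itemize}
\item[$(\dagger)$] If steps $H_1,\dots,H_N$ add a set $X$ of vertices, then the graphs $H_i$ together contain at least $2|X|-4N$ edges that meet $X$.
\end{itemize}

\begin{prop}\label{surplus}
For each $k\geq0$ there is a number $N_k$ with the following property. Let $A$ be a $k$-piece of any graph, and let $J$ be a set of vertices with $\delta(J\cup A)<\delta(J)$. Then at most $N_k$ $k$-steps lead from $J$ to a set $J'\subset J\cup A$ with $\delta(J')<\delta(J)$.
\end{prop}

\begin{proof}
Let $A=V_k(f)$. It suffices to treat the case $f\subset J$. In general we first add the two vertices of $f$, which raises $\delta$ by at most $4$, and then apply that case at most five times.

If $k=0$, each vertex of $A\setminus J$ has at least two neighbors in $J$. As $\delta$ drops, one of these vertices has three neighbors in $J$, or two of them are adjacent. Two steps suffice.

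Let $k\geq1$. List the $k$-class of $f$ as $f=f_1,f_2,\dots$ so that for each $i>1$ there is $t<i$ with $f_i\subset V_{k-1}(f_t)$ or $f_t\subset V_{k-1}(f_i)$. Add the pieces $V_{k-1}(f_i)$ to $J$ in this order. By Lemma~\ref{def}, $\delta$ never increases. Let $K$ be the set reached just before the first decrease. Then $K$ is a $k$-extension of $J$.

Apply the induction hypothesis to $K$ and the next piece. We get steps $H_1,\dots,H_N$ from $K$, with $N\leq N_{k-1}$, that add a set $X\subset A$ which meets more than $2|X|$ edges of $K\cup X$. By $(\dagger)$, we can select more than $2|X|$ such edges so that all but at most $4N+1$ of them lie in the graphs $H_i$. Let $Y$ be the set of vertices of $K$ that lie in some $H_i$ or on a selected edge. Then $|Y|\leq8N+1$.

By Lemma~\ref{reach}, at most $(8N+1)5^k$ steps lead from $J$ to a set $J''$ with $Y\subset J''\subset K$ and $\delta(J'')=\delta(J)$. Now $H_1,\dots,H_N$ are also steps from $J''$, and they add the same set $X$. All selected edges lie in $J''\cup X$, so $\delta(J''\cup X)<\delta(J)$.
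\end{proof}

Let $\cF(k,N)$ be the class of graphs formed as follows. Take a union of at most $N$ graphs, each of which is a vertex or underlies a $k$-link, and each of which meets the earlier ones in at most four vertices. Then add at most $4N+1$ edges.

\begin{lem}\label{count}
If $z<R_k$, then $\sum_{F\in\cF(k,N)}z^{|F|}/|\Aut F|<\infty$ for every $N$.
\end{lem}

\begin{proof}
Choose $z<\rho<R_k$. The number of graphs on $s$ labelled vertices that underlie a $k$-link is $O(s!\,\rho^{-s})$. To describe a member of $\cF(k,N)$ on $m$ labelled vertices, partition the vertices according to the first of the $N$ graphs that contains them. For each part choose at most four earlier vertices and the graph itself. Finally choose the added edges. If the parts have sizes $s_i$, the number of choices is at most
\[m^{O(1)}\frac{m!}{\prod s_i!}\prod(s_i+4)!\,\rho^{-s_i}\leq m^{O(1)}\,m!\,\rho^{-m}.\]
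There are $m^{O(1)}$ choices for the sizes, and the lemma follows.
\end{proof}

\begin{prop}\label{sub}
If $np^2\leq z$ for a fixed $z<R_k$, then a.a.s.\ $\Gamma\sim\cG(n,p)$ is not $k$-full.
\end{prop}

\begin{proof}
A $k$-full graph has $\delta\leq4$. The probability that the binomial variable $e(\Gamma)$ lies between $2n-4$ and $2n$ tends to $0$, uniformly in $p$. So it suffices to exclude the event that $\Gamma$ is $k$-full and $\delta(\Gamma)<0$. On this event apply Proposition~\ref{surplus} with $J=\emptyset$ and $A=\Gamma$. By $(\dagger)$, $\Gamma$ has a subgraph $F\in\cF(k,N_k)$, not necessarily induced, with at least $2|F|+1$ edges. The expected number of such subgraphs is at most
\[\sum_F\frac{n^{|F|}p^{2|F|+1}}{|\Aut F|}\leq p\sum_F\frac{z^{|F|}}{|\Aut F|},\]
which tends to $0$ by Lemma~\ref{count}.
\end{proof}

The same tools give a bound that we need in Section~\ref{sequence}.

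\begin{lem}\label{six}
Consider the $k$-full tight webs $H$ that are hulls of sets with at most six vertices. The series $\sum_Hz^{|H|}/|\Aut H|$ has radius of convergence at least $R_k$. This remains true if a bounded number of vertices of $H$ are marked.
\end{lem}

\begin{proof}
Start from the empty set and add the given vertices one at a time. The resulting set has $\delta\leq12$. At most eight applications of Proposition~\ref{surplus} inside $H$ lead to a tight set, which must be $H$. By $(\dagger)$, $H\in\cF(k,6+8N_k)$, so Lemma~\ref{count} applies. Marking vertices multiplies the coefficients by at most a polynomial.
\end{proof}

\subsection{Above the threshold}

\begin{sassu}
In this subsection $k\geq1$, $\Gamma\sim\cG(n,p)$, and $np^2\to\zeta$ with $R_k<\zeta<\infty$. We fix an integer $q\geq4$ such that $z=(1-3/q)\zeta>R_k$. Constants may depend on $k$, $\zeta$ and $q$.
\end{sassu}

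We first find many classes of moderate size. We then merge them by exposing further vertices.

\begin{lem}\label{seed}
Let $X$ be a set of $(1-3/q)n+O(1)$ vertices and let $M>1$. There is a constant $m_0$ such that the following holds with probability at least $1-1/M-o(1)$. For some $1\leq m\leq m_0$, at least $Mn^2/m$ non-edges of $X$ lie in $k$-classes of $X$ with at least $m$ members.
\end{lem}

\begin{proof}
Write $L_k^\circ(z)=\sum c_sz^s$. By Lemma~\ref{convert} this series has radius of convergence $R_k$. So there is $\eta>0$ such that $c_sz^s\geq e^{\eta s}$ for infinitely many $s$. Fix such an $s$. For a non-edge $f$ of $X$, let $\nu(f)$ be the number of non-edges $g$ such that $(H,f,g)$ is a $k$-link for some induced $H\subset X$ with $s+2$ vertices. The class of $f$ has at least $\nu(f)$ members.

The number of these links $(H,f,g)$, with $f$ and $g$ ordered, has mean $(1+o(1))|X|^2c_sz^s$. Every non-empty subgraph $F$ of a tight web has $\delta(F)>0$, so $n^{|F|}p^{e(F)}\to\infty$. The usual second moment estimate for subgraph counts \cite[Chapter 3]{JLR} therefore shows that the number of links is a.a.s.\ asymptotic to its mean.

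Suppose two of these links have the same $f$ and $g$ but different graphs $H,H'$. Then $H\cap H'$ is not tight, so $\delta(H\cup H')\leq3$. The expected number of such pairs is $O(n^{3/2})$. Forgetting the orders of $f$ and $g$, we conclude that a.a.s.
\[\sum_f\nu(f)\geq\tfrac15|X|^2e^{\eta s}.\]

The union of any two links with the same $f$ has at most $2s+2$ vertices and has $\delta\leq4$. The expected number of sets with $t$ vertices and $\delta\leq4$ is at most $2^{t^2}n^tp^{2t-4}$. So $\sum\nu(f)^2$ has mean at most $e^{Cs^2}n^2$, with $C$ independent of $s$. Put $m_0=Me^{Cs^2}$. With probability at least $1-1/M$ we have $\sum\nu(f)^2\leq m_0n^2$, and then the terms with $\nu(f)>m_0$ contribute at most $n^2$ to $\sum\nu(f)$. Grouping the other terms dyadically, we find $m\leq m_0$ with
\[2m\,\bigl|\{f:\nu(f)\geq m\}\bigr|\geq\frac{\frac15|X|^2e^{\eta s}-n^2}{1+\log_2m_0}.\]
The right side exceeds $2Mn^2$ if $s$ was chosen large enough.
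\end{proof}

\begin{lem}\label{merge}
Condition on the graph induced on a set $X$, and let $W$ be a set of $\gamma n\geq2$ other vertices. Let $\cA$ and $\cB$ be non-empty sets of non-edges of $X$, with $|\cB|=\beta n^2\geq4n$. The probability that no member of $\cA$ is $\sim_1$-equivalent in $X\cup W$ to a member of $\cB$ is at most
\[C\Bigl(\frac1{\beta\gamma^2|\cA|}+\frac1{\beta\gamma\sqrt n}\Bigr).\]
\end{lem}

\begin{proof}
Let $Z$ count the triples $(a,b,w)$, where $a\in\cA$ and $b\in\cB$ are disjoint, $w\subset W$ is a non-edge, and all eight edges between $w$ and $a\cup b$ are present. Such a triple gives $a\sim_1w\sim_1b$. Each $a$ meets at most $2n$ members of $\cB$, so the mean of $Z$ is $\mu=\Omega(\beta\gamma^2|\cA|)$.

Given that one triple occurs, we bound the expected number of occurring triples $(a',b',w')$ that depend on it. If $w'=w$, each vertex of $a'\cup b'$ outside $a\cup b$ costs a factor $p^2$. These triples contribute at most
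\[(|\cA|p^4+4np^2+6)(|\cB|p^4+4np^2+6)=O(1).\]
Otherwise $w'$ shares one vertex with $w$, and $a'\cup b'$ meets $a\cup b$. The new vertex of $w'$ costs $p^4$, and each new vertex of $a'\cup b'$ costs a further $p$. Separating the cases where $a'$ does or does not meet $a\cup b$, we get at most
\[2\gamma np^4\bigl[(4|\cA|p+6)(|\cB|p^2+4np+6)+|\cA|p^2(4np+6)\bigr]=O(1+\gamma|\cA|p).\]
Thus $Z$ has variance $O\bigl(\mu(1+\gamma|\cA|p)\bigr)$, and Chebyshev's inequality gives the bound.
\end{proof}

\begin{lem}\label{giant}
Let $Y$ be a set of $(1-2/q)n+O(1)$ vertices. For each $\eta>0$ there is $\beta_0>0$ such that, with probability at least $1-\eta-o(1)$, some $k$-class of $Y$ has at least $\beta_0n^2$ members.
\end{lem}

\begin{proof}
Let $I=\lceil2\log_2n\rceil$ and $\gamma_i=2^{-i/10}/(20q)$. Choose disjoint subsets $X,W_0,\dots,W_I$ of $Y$, with $X$ as in Lemma~\ref{seed} and $|W_i|=\lfloor\gamma_in\rfloor$. Expose $X$, and suppose the conclusion of that lemma holds for a large constant $M$. Let $\cS_0$ be the union of the $k$-classes of $X$ with at least $m$ members. Then $|\cS_0|=\beta n^2$, where $\beta\geq M/m\geq M/m_0$.

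We expose $W_0,W_1,\dots$ in turn. An \emph{$i$-block} is the intersection of $\cS_0$ with a $k$-class of $X\cup W_0\cup\dots\cup W_{i-1}$. Let $\cS_i$ be the union of the $i$-blocks with at least $2^im$ members. Stop with success if some $i$-block has at least $\beta n^2/4$ members. Otherwise stop with failure if $|\cS_i|<\beta n^2/2$. The process stops by time $I$.

Suppose it has not stopped at time $i$, and let $\cA\subset\cS_i$ be an $i$-block. Apply Lemma~\ref{merge} with $W=W_i$ and $\cB=\cS_i\setminus\cA$, which has at least $\beta n^2/4$ members. If $\cA$ merges with another block in $\cS_i$, then $\cA\subset\cS_{i+1}$. Since $\beta|\cA|\geq2^iM$, the conditional probability that this does not happen is at most
\[\pi_i=C'2^{-4i/5}/M+O(n^{-3/10}),\]
where $C'$ does not depend on $M$. So $|\cS_i\setminus\cS_{i+1}|$ has conditional mean at most $\pi_i\beta n^2$. Failure requires these losses to add up to more than $\beta n^2/2$. By Markov's inequality it has probability at most $2\sum\pi_i=O(1/M)+o(1)$. Take $M$ large and $\beta_0=M/(4m_0)$.
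\end{proof}

\begin{prop}\label{super}
Under the Standing Assumptions, a.a.s.\ $\Gamma$ is $k$-full and contains a square.
\end{prop}

\begin{proof}
Divide the vertices into nearly equal parts $Z_i$, indexed modulo $q$, and fix $\eta>0$. Let $\cC_i$ be a largest $k$-class of $\Gamma\setminus(Z_i\cup Z_{i+1})$, with ties broken by a fixed rule. By Lemma~\ref{giant}, with probability at least $1-q\eta-o(1)$ every $\cC_i$ has at least $\beta_0n^2$ members.

The classes $\cC_{i-1}$ and $\cC_i$ are determined by $\Gamma\setminus Z_i$. Condition on this graph, and suppose both have at least $\beta_0n^2$ members. By Lemma~\ref{merge} with $W=Z_i$, they a.a.s.\ lie in one $k$-class of $\Gamma$.

Moreover, at least $\beta_0n$ vertices belong to at least $\beta_0n$ members of $\cC_i$ each. Expose the edges from a vertex $v\in Z_i$ in two independent rounds, each of probability at least $p/2$. With probability at least $1-2e^{-\beta_0np/2}$, the first round joins $v$ to one of these vertices $x$, and the second joins it to some $y$ with $\{x,y\}\in\cC_i$. So a.a.s.\ all of $Z_i$ lies in the $k$-piece of $\Gamma$ determined by $\cC_i$.

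Thus $\Gamma$ is $k$-full with probability at least $1-q\eta-o(1)$. It then contains a square, as otherwise all classes would be singletons. Since $\eta$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of statements (1) and (2) of Theorem~\ref{main}]
We use Theorem~\ref{lev}. Statement (1) is Proposition~\ref{sub}. For (2) we may pass to a subsequence along which $np^2\to\zeta\in(R_k,\infty]$. If $\zeta<\infty$ we apply Proposition~\ref{super}, and if $\zeta=\infty$ we apply Theorem~\ref{bfs}. Comparing the case $k=1$ with Theorem~\ref{bfs} also shows that $R_1=\sqrt6-2$.
\end{proof}

\section{The sequence of thresholds}\label{sequence}

It remains to study the numbers $R_k$. This is a counting problem, which we treat using the trees of Proposition~\ref{tree}.

\subsection{Strict monotonicity}

\begin{lem}\label{pole}
If $k\geq1$ and $R_k<R_{k-1}$, then $L_k(R_k)=\infty$. In particular $R_k>0$.
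\end{lem}

\begin{proof}
Call a $k$-link a \emph{segment} if its graph is $(k-1)$-full. Links $(H,\sigma,\tau)$ and $(H',\sigma',\tau')$ with $|\tau|=|\sigma'|$ can be concatenated by identifying $\tau$ with $\sigma'$. We first show that every $k$-link $(H,\sigma,\tau)$ is a concatenation of segments.

Choose a path of distinct adjacent $(k-1)$-classes from the class of the base of $\sigma$ to that of $\tau$, and apply Proposition~\ref{tree}. If $k\geq2$, consider the sequence of pieces $A_0,\dots,A_l$. If $k=1$, consider instead $\sigma,S_1,\dots,S_l,\tau$; here consecutive squares are distinct and share a diagonal. In both cases we have a sequence $T_0,\dots,T_t$ of $(k-1)$-full tight sets with $\sigma\subset T_0$ and $\tau\subset T_t$, in which $T_i$ meets the union of its predecessors in a slot $\sigma_i\subset T_{i-1}$. Put $\sigma_0=\sigma$ and $\sigma_{t+1}=\tau$. By Corollary~\ref{convex}(2), the hull of $\sigma_i\cup\sigma_{i+1}$ gives a segment inside $T_i$. The union of these hulls is tight and contains $\sigma\cup\tau$, so it is $H$.

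Let $a_\ell$ be the part of $L_k$ given by the links that are concatenations of $\ell$ segments and no fewer. Cut a link counted by $a_{\ell+\ell'}$ after its first $\ell$ segments. Each part is the hull of its two end slots, since otherwise we could shrink the whole link. Neither part is a concatenation of fewer segments. Hence $a_{\ell+\ell'}(z)\leq a_\ell(z)a_{\ell'}(z)$.

By Lemma~\ref{six}, $a_1$ is finite on $[0,R_{k-1})$. So every $a_\ell$ is finite and continuous there. If $L_k(R_k)<\infty$, then $a_\ell(R_k)<1$ for some $\ell$, and so $a_\ell(z)<1$ for some $z\in(R_k,R_{k-1})$. Submultiplicativity then gives $L_k(z)<\infty$, a contradiction. Finally $L_k(0)<\infty$, so $R_k>0$.
\end{proof}

\begin{lem}\label{arms}
If $j\geq1$ and $z\,v_j(z)>1$, then $R_{j+1}\leq z$.
\end{lem}

\begin{proof}
Given an arm $(H,f,y)$ of level $j$, attach a new vertex $w$ to both vertices of $f$. Put $T=H\cup\{w\}$ and $g=(w,y)$. Then $T=V_j^T(f)$, and $T$ is the hull of $f\cup g$. So $(T,f,g)$ is a $(j+1)$-link. The non-edge $g$ is mixed and $y\notin V_{j-1}(f)$, so $g\not\sim_jf$ by Lemma~\ref{glue}.

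Concatenate $m$ such links $(T_i,f_i,g_i)$. We show by induction on $m$ that the result is the hull of $f_1\cup g_m$, and is thus a $(j+1)$-link. Let $U\supset f_1\cup g_m$ be tight, and put $T'=T_2\cup\dots\cup T_m$. Then
\[4=\delta(U\cap T_1)+\delta(U\cap T')-\delta(U\cap g_1).\]
The first two terms are at least $4$. Hence $g_1\subset U$ and both intersections are tight, so $U$ is the whole graph.

The arms can be recovered from the resulting link. Indeed $V_j(f_1)=T_1$ by Lemma~\ref{glue}(2). If $m>1$, the vertices of $g_1$ are those of $T_1$ with neighbors outside $T_1$, and the first of them is the one in $V_0(f_1)$. We then continue with $T'$. It follows that $L_{j+1}(z)\geq(z\,v_j(z))^m$ for all $m$, so $L_{j+1}(z)=\infty$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
We know that $R_1<R_0$. Suppose $R_k<R_{k-1}$. By Lemmas~\ref{pole} and \ref{convert}, $R_k>0$ and $u_k(R_k)=\infty$. By Lemma~\ref{six}, $u_{k-1}(R_k)<\infty$. So $v_k(R_k)=\infty$, and by monotone convergence $z\,v_k(z)>1$ for some $z<R_k$. Lemma~\ref{arms} gives $R_{k+1}\leq z<R_k$.
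\end{proof}

\subsection{The rate of decay}

For the lower bound in Theorem~\ref{rate} we count trees of pieces one level at a time. A \emph{mark} is a vertex or an edge. For $r\geq2$, let $\cH(j,r)$ be the class of $j$-full tight webs $H$ that have a set of at most $r$ marks contained in no proper tight subset. The marks are not part of the data. Put
\[\Phi_{j,r}(z)=\sum_{H\in\cH(j,r)}\frac{z^{|H|}}{|\Aut H|}.\]
The vertices of a slot or a square are covered by two marks. So the graph of a $k$-link lies in $\cH(k,4)$, and $\Phi_{k,4}(z)<\infty$ implies $R_k\geq z$. A $0$-full tight web is a complete bipartite graph $K_{2,m}$ with $m\geq0$, so $\Phi_{0,r}(z)\leq z^2e^z\leq1$ for $z\leq1/2$.

\begin{lem}\label{recursion}
There are absolute constants $A>0$ and $0<z_*\leq1/2$ such that for all $j\geq0$, $r\geq2$ and $0<z\leq z_*$,
\[\Phi_{j,2r}\bigl(z\exp(A\sqrt{zr}+z^{1/4})\bigr)\leq1\quad\Longrightarrow\quad\Phi_{j+1,r}(z)\leq1.\]
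\end{lem}

\begin{proof}
Let $H\in\cH(j+1,r)$. Proposition~\ref{tree} gives a tree decomposition of $H$ into $j$-pieces. Assign each mark to a bag containing it, and pass to the smallest subtree containing these bags. The union of the remaining bags is tight, so it is still $H$. The subtree has at most $r$ leaves, and each bag carries at most $r$ marks and separators in total. No proper tight subset of a bag contains all of these, since otherwise we could shrink $H$. Hence every bag lies in $\cH(j,2r)$.

Root the tree. Delete each bag that is contained in its parent, and attach its children to the parent. Now every bag has at most $r$ children, and a non-root bag with $s$ vertices adds at least $\max(1,s-4)$ new vertices.

Write $\Phi_{j,2r}(z)=\sum b_sz^s$ and $E(x)=\sum_{d\leq r}x^d/d!$. Since $d!\leq r^d$ for $d\leq r$,
\begin{equation}\label{trunc}
E(x)\leq\sum_d\frac{(rx)^d}{d!^2}\leq e^{2\sqrt{rx}}.
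\end{equation}
List the vertices of a slot or square in path or cyclic order. A tight web with $s$ vertices has at most $s^2+2(4s)^2=33s^2$ such lists, because those of cherries and squares are determined by two oriented edges. Suppose that $t$ satisfies
\begin{equation}\label{branch}
\sum_s33s^2\,b_s\,z^{\max(1,s-4)}E(33s^2t)\leq t.
\end{equation}
A branch hanging from a given listed separator consists of a bag, a copy of the separator in that bag, and an unordered set of at most $r$ further branches, each attached along a slot or square of the bag. By \eqref{branch} and induction on the depth, the generating function of these branches, counted by new vertices, is at most $t$. Therefore
\begin{equation}\label{root}
\Phi_{j+1,r}(z)\leq\sum_sb_sz^sE(33s^2t).
\end{equation}

We now choose $t$. Counting all graphs with $s$ vertices and $2s-4$ edges gives $b_s\leq(C_0s)^s$ for an absolute constant $C_0$. So there is an absolute constant $C_1$ such that, for small $z$,
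\[\sum_{s\leq z^{-1/3}}33s^2\,b_s\,z^{\max(1,s-4)}\leq C_1z.\]
Put $t=(2C_1+1)z$ and $A=2\sqrt{33(2C_1+1)}$. For small $z$ and $s\leq z^{-1/3}$ we have $E(33s^2t)\leq e^{33s^2t}\leq2$. These values of $s$ thus contribute at most $2C_1z$ to \eqref{branch}. For every $s$, \eqref{trunc} and the hypothesis give
\[b_sz^sE(33s^2t)\leq b_s\bigl(ze^{A\sqrt{zr}}\bigr)^s\leq e^{-sz^{1/4}}.\]
So the remaining terms contribute at most $33z^{-4}\sum_{s>z^{-1/3}}s^2e^{-sz^{1/4}}$, which is less than $z$ for small $z$. This proves \eqref{branch} for all $z$ below an absolute constant $z_*$. Now \eqref{root} gives $\Phi_{j+1,r}(z)\leq\Phi_{j,2r}(ze^{A\sqrt{zr}})\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
Each $R_k$ is positive and finite, so we may assume that $k$ is large.

\smallskip\noindent\emph{The lower bound.} Let $F(x)=2x\exp(A\sqrt x+1)$, and choose $i_0$ such that $F(x)\leq2^x$ for $x\geq\tow(i_0)$. Put $m=\log^*k-i_0-1$ and $z=c\,2^{m-k}$, where $c$ is a small absolute constant. Let $r_j=2^{k-j+2}$, and define $z_k=z$ and
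\[z_{j-1}=z_j\exp\bigl(A\sqrt{z_jr_j}+z_j^{1/4}\bigr).\]
If $z_0\leq z_*$, then Lemma~\ref{recursion} gives $\Phi_{j,r_j}(z_j)\leq1$ for $j=0,\dots,k$ in turn, and so $R_k\geq z$.

For small $c$ and large $k$,
\[\sum_{j=m+1}^k\bigl(A\sqrt{ezr_j}+(ez)^{1/4}\bigr)\leq A\sqrt{4ec}\,\sum_{i\geq1}2^{-i/2}+k(ez)^{1/4}\leq1.\]
By downward induction, $z_j\leq ez$ for all $j\geq m$. In particular $x_j=z_jr_j$ satisfies $x_m\leq4ec\leq1$. For $j\leq m$ we have $x_{j-1}\leq F(x_j)$ as long as $x_j\leq k$, because then $z_j\leq1$. Hence $x_{m-i}\leq\tow(i_0+i)$ for $0\leq i\leq m$. This gives $x_0\leq\tow(\log^*k-1)<k$, and so $z_0\leq k2^{-k}\leq z_*$. Thus $R_k\geq c\,2^{\log^*k-i_0-1-k}$.

\smallskip\noindent\emph{The upper bound.} We construct many arms of level at most $k$. Let $t_0=64$ and $t_{i+1}=2^{\sqrt{t_i}}$. Induction gives $\sqrt{t_i}\geq4\tow(i)$. Now let $m$ be least with $t_m\geq k$. Then $m\leq\log^*k$ and $t_m\leq2^{\sqrt k}$. For a large absolute constant $B$, put
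\[N=2^{k-m-1},\qquad z=B/N,\qquad n_i=\Bigl\lceil\frac{512}{z\,t_{m-i}}\Bigr\rceil\quad(0\leq i\leq m).\]
For large $k$ we have $n_i\leq1024/(zt_{m-i})$ and $n_0\leq\dots\leq n_m=\lceil8/z\rceil\leq N$.

Start with a non-edge $f$ and a set $X_0$ of $n_0$ common neighbors of $f$. For $1\leq i\leq m$ add a set $X_i$ of $n_i$ vertices, each joined to two vertices of $X_{i-1}$. Finally add a complete binary tree with $N$ leaves and root $y$, and join each leaf to two vertices of $X_m$. We require every vertex of every $X_i$ to have a neighbor in the next layer.

Each vertex outside $f$ is attached to a non-edge in the preceding layer. So the graph is a tight web, $X_i\subset V_i(f)$, and $y\in V_k(f)$. By counting edges, a tight set containing $f$ contains the two preceding neighbors of each of its other vertices. Hence the graph is the hull of $f\cup\{y\}$, and we have an arm of level at most $k$. Its layers are determined by the distance from $f$.

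There are at least $n_i^2/4$ pairs in $X_i$. Among all choices of pairs made by the next layer, the proportion that cover $X_i$ is at least $n_i!/n_i^{n_i}\geq e^{-n_i}$. The binary tree has $2N-1$ vertices and $2^{N-1}$ automorphisms. Therefore
\[u_k(z)\geq e^{-\sum n_i}\Bigl(\frac z{n_0}\Bigr)^{n_0}\prod_{i=1}^m\Bigl(\frac{z\,n_{i-1}^2}{4n_i}\Bigr)^{n_i}\cdot\Bigl(\frac{z^2n_m^2}8\Bigr)^N.\]
The last factor is at least $8^N$. For the others, we have $\sum n_i=O(1/z)$,
\[n_0\log\frac{n_0}z\leq\frac{1024}{zk}\log N^2=O(1/z),\]
and
\[\sum_{i=1}^mn_i\log\frac{4n_i}{z\,n_{i-1}^2}\leq\sum_{i=1}^mn_i\log t_{m-i+1}^2\leq\frac{2048}z\sum_{i\geq0}t_i^{-1/2}=O(1/z),\]
all with absolute constants. So $\log u_k(z)\geq N\log8-O(N/B)\geq N$ when $B$ is large.

For large $k$ this gives $u_k(z)>2+z+k/z$. Since $v_0(z)=2+z$, some $j$ with $1\leq j\leq k$ has $z\,v_j(z)>1$. By Lemma~\ref{arms},
\[R_{k+1}\leq R_{j+1}\leq z\leq4B\cdot2^{\log^*(k+1)-(k+1)}.\qedhere\]
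\end{proof}

\end{document}
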